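\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\geo}{\textsc{Geometric Thickness}\xspace}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{Geometric Thickness is \ER-Hard to Approximate\\ within a Polynomial Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric thickness of a graph is the least number of edge colors in a straight-line drawing without monochromatic crossings. F\"orster, Kindermann, Miltzow, Parada, Terziadis, and Vogtenhuber proved that deciding whether it is at most $t$ is \ER-complete for multigraphs and every fixed $t\ge 30$. We prove a gap version for simple graphs: for some $\varepsilon>0$, it is \ER-hard to distinguish $n$-vertex graphs of geometric thickness at most $10$ from those of geometric thickness greater than $n^{\varepsilon}$. The reduction also yields graphs of geometric thickness at most $10$ that need coordinates with $2^{n^{\Omega(1)}}$ bits even when $n^{\varepsilon}$ colors are allowed.
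\end{abstract}

\section{Introduction}

We show that \geo stays \ER-hard when the answer may be off by a polynomial factor. This section gives an example and the background, states the results, and collects the theorems that we use.

\paragraph{A Tangible Example.}
Suppose that a circuit can be laid out with straight wires on ten layers, but that the known layout needs absurdly precise positions. It is natural to try to trade layers for precision, and to ask for a layout with short coordinates on a thousand layers, say. We show that such a trade is impossible in general.

\paragraph{Historic Background.}
A \emph{$t$-colored drawing} of a graph $G$ is a straight-line drawing with a $t$-coloring of the edges in which edges of equal color meet only in common endpoints. The \emph{geometric thickness} $\theta(G)$ is the least $t$ for which one exists. \geo is the problem of deciding whether $\theta(G)\le t$. Dillencourt, Eppstein, and Hirschberg~\cite{DEH} studied this parameter for complete graphs. Durocher, Gethner, and Mondal~\cite{DGM} proved NP-hardness for $t=2$, and Depian et al.~\cite{DFFGN} studied the parameterized complexity. The closest earlier work is by F\"orster et al.~\cite{FKMPTV}, who proved \ER-completeness for multigraphs and every fixed $t\ge30$. They asked about simple graphs and about smaller $t$.

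\paragraph{Relation to Other Parameters.}
Ordinary thickness is within a factor of three of the arboricity, so it is easy to approximate. Geometric thickness is unbounded on graphs of thickness three~\cite{Eppstein} and on graphs of bounded degree~\cite{BMW}. For a simple graph with $n$ vertices and $m\ge1$ edges, Euler's formula and Malitz's bound on book thickness~\cite{Malitz} give $\max\{1,m/(3n)\}\le\theta(G)\le O(\sqrt m)$. Counting edges therefore approximates $\theta(G)$ within a factor $O(\sqrt n)$.

\paragraph{Motivation.}
The reduction in~\cite{FKMPTV} relies on edges of multiplicity $t$, which nothing may cross. One spare color removes this constraint. This leaves open the possibility that only the exact value of $\theta$ is \ER-hard, while approximate upper bounds have short certificates.

\subsection{Results and Related Problems}

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that, for simple $n$-vertex graphs $G$, it is \ER-hard to distinguish $\theta(G)\le 10$ from $\theta(G)>n^{\varepsilon}$. This holds even for $18$-degenerate graphs.
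\end{theorem}

Thus, unless $\mathrm{NP}=\ER$, no efficiently checkable certificates of polynomial size can prove even the bound $n^\varepsilon$ for all large graphs with $\theta\le10$. By the edge count above, the size of the gap is optimal up to the exponent. We prove the theorem in Section~\ref{sec:main}. It contains the main theorem of~\cite{FKMPTV}:

\begin{corollary}\label{cor:fixed}
For every fixed $t\ge10$, \geo is \ER-complete on simple graphs.
\end{corollary}

The next consequence needs no complexity assumption. It is proved in Section~\ref{sec:bits}.

\begin{corollary}\label{cor:bits}
There are infinitely many simple graphs with $\theta\le10$ for which every drawing with at most $n^\varepsilon$ colors and integer coordinates has a coordinate with $2^{n^{\Omega(1)}}$ bits.
\end{corollary}

\paragraph{Ranked Graphs.}
The reduction passes through a problem about edge directions. A \emph{ranked graph} is a simple graph $H$ with oriented edges, ranks $\rk\colon E(H)\to\{1,\dots,R\}$, signs $h\colon V(H)\to\{\pm1\}$, and a $5$-coloring of the edges, such that:
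\begin{itemize}
\item[(R1)] every vertex has degree at most six, and some rank occurs exactly once among its edges;
\item[(R2)] two edges with a common endpoint have equal colors if and only if they have equal ranks;
\item[(R3)] for every edge $uv$, the only rank that occurs at both $u$ and $v$ is $\rk(uv)$.
\end{itemize}
Given a placement of the vertices, we write $\vec e$ for the vector of an oriented edge $e$. A \emph{realization} of $H$ is a crossing-free straight-line drawing with the following property for any two edges $e,f$ at a vertex $v$. If $\rk(e)<\rk(f)$, then $\sgn\det(\vec e,\vec f)=h(v)$. If $\rk(e)=\rk(f)$, then $\vec e$ is a positive multiple of $\vec f$.

A placement is \emph{good at $u$} if there are signs $g(v),\chi(e)\in\{\pm1\}$ such that
\begin{equation}\label{eq:good}
\sgn\det(\vec e,\vec f)=g(v)\,\chi(e)\,\chi(f)\,h(v)
\end{equation}
for all $v$ in the closed neighborhood of $u$ and all edges $e,f$ at $v$ with $\rk(e)<\rk(f)$. The signs may depend on $u$. A \emph{weak realization} is a placement that is good at every vertex. It may have crossings. In Section~\ref{sec:ranked} we prove the following; wiring diagrams are recalled in Section~\ref{sec:tools}.

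\begin{theorem}\label{thm:ranked}
There are a constant $R$ and a polynomial-time algorithm that turns a wiring diagram $W$ into a ranked graph $H$ with ranks at most $R$, with the following properties. If $W$ is realizable, then $H$ has a realization. If $H$ has a weak realization, then $W$ is realizable.
\end{theorem}

\paragraph{Simultaneous Graph Embedding.}
Graphs on a common vertex set have a \emph{simultaneous embedding} if one placement of the vertices gives a crossing-free straight-line drawing of each of them. Deciding this is \ER-complete for edge-disjoint graphs~\cite{KR,FKMPTV}, and $31$ graphs suffice~\cite{FKMPTV}. Section~\ref{sec:sge} derives a gap version.

\begin{corollary}\label{cor:sge}
Given ten edge-disjoint graphs on $n$ vertices, it is \ER-hard to distinguish the case that they have a simultaneous embedding from the case that their union has geometric thickness greater than $n^\varepsilon$.
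\end{corollary}

\subsection{Existential Theory of the Reals}

The class \ER consists of the problems that reduce in polynomial time to the solvability over $\R$ of systems of polynomial equations and inequalities with integer coefficients. It lies between NP and PSPACE; see the compendium~\cite{SCM}. Distinguishing two cases is \emph{\ER-hard} if some polynomial-time reduction maps the yes-instances of an \ER-complete problem to the first case and the no-instances to the second. Stade~\cite{Stade} recently proved a PCP theorem for \ER, from which Dorfer et al.~\cite{DHKMV} obtained constant gaps for geometric constraint problems. Our proof uses no PCP theorem.

\subsection{Wiring Diagrams and Ramsey Tools}\label{sec:tools}

A \emph{wiring diagram} consists of at least three $x$-monotone curves, called \emph{wires}. Any two wires cross exactly once, and different pairs cross at different abscissas. The diagram is encoded by the sequence of vertical orders of the wires. It is \emph{realizable} if non-vertical lines produce the same sequence. By point--line duality, this is the realizability of simple allowable sequences.

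\begin{theorem}[Hoffmann and Merckx {\cite[Theorem~6]{HM}}]\label{thm:HM}
Realizability of wiring diagrams is \ER-complete.
\end{theorem}

A \emph{box of side $M$} in $[N]^D$ is a product of $D$ sets of size $M$. We use the following facts, with $D$ fixed.
\begin{itemize}
\item \emph{Box theorem}~\cite{Erdos}. For every $M$ there is $c\in(0,1)$ such that, for large $N$, every subset of $[N]^D$ with at least $N^{D-c}$ elements contains a box of side $M$.
\item \emph{Product Ramsey theorem}~\cite{GRS}. If the side-$3$ subboxes of a sufficiently large box are colored with a fixed number of colors, then some subbox of side $M$ has all its side-$3$ subboxes in one color. The same holds for colorings of points.
\item \emph{Lexicographic theorem}~\cite{FG}. An injective real function on a sufficiently large box orders some subbox of side $M$ lexicographically, after permuting the coordinates and reversing some of them. We call the first coordinate of this order \emph{leading}.
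\item \emph{Kirchberger's theorem}~\cite{Kirchberger}. Two finite sets in the plane can be strictly separated by a line if this is possible for any four or fewer of their points.
\end{itemize}

\section{Geometric Thickness is \ER-Hard to Approximate}\label{sec:main}

We enlarge the ranked graph $H$ of Theorem~\ref{thm:ranked}, take polynomially many copies, and tie the copies together by stars. A realization of $H$ gives a $10$-colored drawing in which all copies are close to each other. Conversely, every drawing with few colors contains a copy that is a weak realization. Applying Ramsey theory to drawings of incidence graphs is an idea of Eppstein~\cite{Eppstein}; Claims~\ref{cl:two}--\ref{cl:star} below are in the spirit of his argument.

\paragraph{\ER-membership.}
This is needed only for Corollary~\ref{cor:fixed}, and it is proved in~\cite[Section~2]{FKMPTV}.

\paragraph{Construction.}
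Let $\Lambda=\{\alpha_0,\dots,\alpha_R,\gamma,\zeta\}$. We first extend $H$ to a graph $F$ in which each edge $e$ has a \emph{signature} $\sigma_e\colon\Lambda\to\{+1,0,-1\}$. Informally, each element of $\Lambda$ is a small motion of the drawing, and the signature records to which side the motion pushes $e$.

For $e\in E(H)$, let $\sigma_e(\alpha_i)=+1$ if $i<\rk(e)$ and $\sigma_e(\alpha_i)=-1$ otherwise, and let $\sigma_e(\gamma)=0$. For each $u\in V(H)$, choose an edge $e_u$ whose rank occurs once at $u$. Put
\[
A_u=\{\alpha_i: i<\rk(e_u)\},\qquad B_u=\{\alpha_i: i\ge\rk(e_u)\},
\]
and add an \emph{inverter} $u^\circ$ and a \emph{reference vertex} $u^*$. A \emph{cable} is a path of five new edges; its four inner vertices are \emph{bends}. We add the following cables, where a triple lists the values of a signature on $A_u$, $B_u$, and $\gamma$.
\begin{itemize}
\item A cable from $u^\circ$ to $u$, with $(+,-,0)$ on all edges.
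\item Two cables from $u^\circ$ to $u^*$. The first two edges have $(+,0,+)$ in one cable and $(0,+,+)$ in the other. The remaining edges have $(+,+,+)$.
\item For each $uv\in E(H)$, a cable between $u^*$ and $v^*$, with $(+,+,+)$ on all edges.
\end{itemize}
Finally, $\sigma_e(\zeta)=+1$ if $e$ is the second edge of a cable leaving an inverter, and $\sigma_e(\zeta)=0$ for all other edges of $F$. The graph $F$ has maximum degree at most eight. Fix a proper vertex coloring with nine colors, which we call \emph{types}.

An element $\alpha\in\Lambda$ is \emph{null} at $x\in V(F)$ if $\sigma_e(\alpha)=0$ for all edges $e$ at $x$. It is \emph{full} at $x$ if $\sigma_e(\alpha)\ne0$ for all of them. Two non-null elements $\alpha,\beta$ are in the same \emph{class} at $x$ if $(\sigma_e(\alpha))_{e\ni x}=\pm(\sigma_e(\beta))_{e\ni x}$. A vertex of $H$ has as many classes as distinct ranks, hence at most five. An inverter has three classes, a reference vertex has one, and a bend has at most four.

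The set of \emph{coordinates} is
\[
I=\Lambda\cup\{z_{\alpha,j}:\alpha\in\Lambda,\ j\in[9]\}\cup\{\mu\}.
\]
Its size $D$ is a constant. We say that $z_{\alpha,j}$ is \emph{tilted} at $x$ if $x$ has type $j$ and $\alpha$ is full at $x$. Each $x\in V(F)$ has the following \emph{star sets}.
\begin{itemize}
\item The set $S_x$ of all coordinates except the elements of $\Lambda$ that are non-null at $x$.
\item For each class $C$ at $x$, the set $S_{x,C}$. It consists of all $\alpha$ that lie in $C$ or are null at $x$, together with all $z_{\alpha,j}$ for such $\alpha$ that are not tilted at $x$.
\item For each class $C$ at $x$, the set $S_{x,C}\cup\{\mu\}$.
\end{itemize}
Let $F^+$ arise from $F$ by attaching to each $x$ a pendant vertex $(x,S)$ for each of its star sets $S$.

Let $\Omega=[N]^I$, where $N$ is polynomial in $|V(H)|$ and is chosen later. The graph $G$ consists of one copy of $F^+$ for each $\omega\in\Omega$, with vertices $y_\omega$ for $y\in V(F^+)$, subject to one identification rule. For a pendant vertex $y=(x,S)$, we identify $y_\omega$ and $y_{\omega'}$ whenever $\omega$ and $\omega'$ agree outside $S$. The graph $G$ is simple and can be built in polynomial time. The copies of pendant vertices form an independent set, and all other vertices have degree at most $7+11=18$. So $G$ is $18$-degenerate.

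\paragraph{Completeness.}
Suppose that $H$ has a realization. We construct a $10$-colored drawing of $G$ in four steps.

\emph{Step 1: Drawing $F$.}
Start with the realization of $H$ and its five colors. Draw the last edge of the cable from $u^\circ$ to $u$ as a short prolongation of $e_u$ beyond $u$, in the color of $e_u$. Place the inverters and reference vertices away from $H$. Draw the edges at each of them as short, pairwise non-parallel segments with distinct colors in $[8]$. So far there are no crossings.

Choose a direction that is parallel to no line through two of the vertices drawn so far. Complete each cable by two segments of color $9$ in this direction and one perpendicular segment of color $10$. The latter lies far away, on a line used by no other cable. No edge passes through a vertex, and the two edges at a bend are not parallel.

\emph{Step 2: Velocities.}
We choose a linear form $\nu_e\neq0$ vanishing on the direction of each edge $e$, and velocities $m_x(\alpha)\in\R^2$, such that
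\begin{equation}\label{eq:velocity}
\sgn\nu_e(m_x(\alpha))=\sigma_e(\alpha)\qquad\text{for all $\alpha\in\Lambda$ and both ends $x$ of $e$.}
\end{equation}
Null elements get velocity zero, and the velocities in one class agree up to sign.
\begin{itemize}
\item For $e\in E(H)$, let $\nu_e=\det(\vec e,\cdot)$, and use $\nu_{e_u}$ also for the prolongation of $e_u$. At a vertex of $H$ the vectors $\vec e$ lie in an open half-plane, sorted by rank. So the required velocities exist.
\item At an inverter, let $e_1,e_2,e_3$ have signatures $(+,-,0)$, $(+,0,+)$, $(0,+,+)$. Scale the forms so that $\nu_{e_1}=\nu_{e_2}-\nu_{e_3}$. For $A_u$, $B_u$, $\gamma$, take the velocities on which $(\nu_{e_2},\nu_{e_3})$ equals $(1,0)$, $(0,1)$, $(1,1)$.
\item At a reference vertex, take one generic velocity and choose the signs of the forms accordingly.
\item Choose the remaining forms arbitrarily. At a bend the two forms are independent, so we can solve $\nu_e(m_x(\alpha))=\sigma_e(\alpha)$.
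\end{itemize}
By~\eqref{eq:velocity}, different classes at $x$ have non-parallel velocities. Put $m_x(z_{\alpha,j})=m_x(\alpha)$, except that we rotate this vector slightly if $z_{\alpha,j}$ is tilted at $x$. The rotated vector is parallel to no class velocity at $x$. As $\alpha$ is full at $x$, the rotation changes no sign under the forms of the edges at $x$.

\emph{Step 3: Pendant edges.}
For each class $C$ at $x$, draw the pendant edges for $S_{x,C}$ and $S_{x,C}\cup\{\mu\}$ as short segments in the two directions parallel to the velocity of $C$. Give both the same color, one not yet used at $x$. At most $5+5$ colors then occur at a vertex of $H$, and at most nine at any other vertex.

If a color is still free at $x$, use it for the pendant edge of $S_x$, drawn short and in a generic direction. Otherwise $x$ is a vertex of $H$ with five ranks. By (R1) it has an edge $e\ne e_x$ whose rank occurs once. Draw the pendant edge as a short prolongation of $e$, in the color of $e$. In both cases this pendant edge is parallel to no class velocity at $x$.

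Two edges of $F^+$ of equal color are now disjoint, or they prolong each other at a vertex of $F$. Let $m$ be a vector parallel to no edge of $F^+$, and put $m_x(\mu)=m$ for all $x$.

\emph{Step 4: Drawing the copies.}
Order $I$ so that $\Lambda$ comes first and $\mu$ comes last, and fix an injection $\iota\colon\Omega\to\mathbb N$. Define
\[
\delta_x(\omega)=\sum_{\beta\in I}\kappa_\beta\,\omega_\beta\,m_x(\beta)+\iota(\omega)\,m,
\]
where the numbers $\kappa_\beta$ are very large and decrease very fast along $I$. Let $\nu\ne0$ be a form vanishing on the direction of an edge of $F^+$ at $x$. Then $\nu\circ\delta_x$ is injective. It orders $\Omega$ lexicographically by the coordinates $\beta$ with $\nu(m_x(\beta))\neq0$, each taken with its sign, and ties are broken by $\iota$. This has two consequences.

First, for an edge of $F$ the orders at its two ends coincide, by~\eqref{eq:velocity}. Second, for the pendant edge of a star set $S$, the coordinates outside $S$ form an initial segment of those with $\nu(m_x(\beta))\ne0$. So each set of copies with a common pendant vertex is an interval of the order.

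Place $x_\omega$ at $x+\eta\,\delta_x(\omega)$ for a small $\eta>0$. For $y=(x,S)$, place $y_\omega$ at $y+\eta\,\delta_x(\bar\omega)$, where $\bar\omega$ is a fixed member of the interval of $\omega$. View the copies of an edge as graphs of affine functions over the line of that edge. These functions have slope $O(\eta)$. So at each end of the original edge their values equal $\eta$ times the normal displacement, up to $O(\eta^2)$.

Hence two copies of an edge are disjoint, except that copies with a common pendant vertex meet in that vertex. Now let two edges prolong each other at $x$. Their copies for $\omega\ne\omega'$ could meet only within distance $O(\eta)$ of $x$, where their heights differ by $\Theta(\eta)$. Their copies for the same $\omega$ meet only in $x_\omega$. Copies of disjoint edges are disjoint. After a perturbation into general position, we have a $10$-colored drawing of $G$.

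\paragraph{Soundness.}
Fix a $t$-colored drawing of $G$. After a small perturbation, no three vertices are collinear. Each $\omega\in\Omega$ gives a placement $v\mapsto v_\omega$ of $H$. For $u\in V(H)$, let $F_u$ be the subgraph of $F^+$ induced by the vertices of $F$ within distance $15$ of $u$ and their pendant vertices. It has at most $K$ edges, where $K$ is a constant.

\begin{lemma}\label{lem:box}
There is a constant $M$ with the following property. Suppose that on some box of side $M$ in $\Omega$, all copies of each edge of $F_u$ have the same color. Then the placement of some $\omega$ in this box is good at $u$.
\end{lemma}

We first deduce Theorem~\ref{thm:main}. Let $c$ be given by the box theorem for $M$. Split the $\omega$ that are not good at $u$ into at most $t^K$ sets, according to the coloring of their copy of $F_u$. By Lemma~\ref{lem:box}, no such set contains a box of side $M$. So fewer than $|V(H)|\,t^KN^{D-c}$ elements of $\Omega$ fail to give a weak realization.

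Choose $N=\max\{N_0,|V(H)|^{\lceil 3/c\rceil}\}$ for a large constant $N_0$. If $t\le N^{c/(3K)}$, the number above is less than $N^D$, and $H$ has a weak realization. The graph $G$ has $n$ vertices with $N^D\le n\le N^{D+1}$. With $\varepsilon=c/(3K(D+1))$, Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:ranked} and~\ref{thm:HM}. For Corollary~\ref{cor:fixed}, enlarge $N_0$ so that $n^\varepsilon\ge t$.

The rest of this section proves Lemma~\ref{lem:box}. We pass to subboxes only a bounded number of times, so all boxes below may be assumed to be large.

\paragraph{Major Coordinates.}
Color each side-$3$ subbox by the labeled order type of its copies of $V(F_u)$. Apply the product Ramsey theorem and discard the two largest values of each coordinate. The remaining box is \emph{homogeneous}: for $x,y,w\in V(F_u)$, the orientation of $x_\omega,y_{\omega'},w_{\omega''}$ depends only on $x,y,w$ and on the relative order of $\omega_\beta,\omega'_\beta,\omega''_\beta$ for each $\beta$. Relabel the values monotonically so that the box contains $\{-1,0,1\}^I$. We will show that $\omega=0$ is good at $u$.

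For $J\subseteq I$, a \emph{$J$-slice} is obtained by fixing all coordinates outside $J$. Vectors in $\{-1,0,1\}^J$ are extended by zeros. We call $\beta\in J$ \emph{major at $x$ for $J$} if, in every $J$-slice and for every threshold $r$, a line strictly separates the points $x_\omega$ with $\omega_\beta\le r$ from those with $\omega_\beta>r$. By homogeneity and Kirchberger's theorem, it is enough to check this for the middle threshold of a single side-$6$ subbox of a single $J$-slice.

\begin{claim}\label{cl:two}
At most two coordinates are major at $x$ for $J$.
\end{claim}
\begin{proof}
Otherwise three lines would cut the plane into eight regions.
\end{proof}

\begin{claim}\label{cl:edge}
Let $xy$ be an edge of $F_u$ with $x\in V(F)$. If $y=(x,S)$, assume that $J\not\subseteq S$. Suppose that some $\beta$ is major for $J$ at $x$ but not at $y$. Then some $\tau\in J$ is major for $J$ at both $x$ and $y$. If $y\in V(F)$, we can moreover call one side of the line $x_0y_0$ positive and the other negative so that, for $w\in\{x,y\}$ and all $\omega\in\{-1,0,1\}^J$ with $\omega_\tau=1$,
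\begin{equation}\label{eq:side}
w_\omega\text{ is on the positive side}\quad\text{or}\quad w_{-\omega}\text{ is on the negative side.}
\end{equation}
\end{claim}
\begin{proof}
Work in one $J$-slice. Split the values of $\beta$ into a lower and an upper half, and take a generic line $\ell$ that separates the corresponding copies of $x$. Match the two halves in order. For $\omega$ in the lower half, let $\omega'$ be obtained by replacing $\omega_\beta$ with its partner. Pass to a subbox on which the sides of $\ell$ containing $y_\omega$ and $y_{\omega'}$ do not depend on $\omega$. These two sides are equal, since $\beta$ is not major at $y$. So on one of the two halves, $\ell$ separates all copies of $x$ from all copies of $y$. Restrict to this half.

The copies of $xy$ have one color, so they cross $\ell$ at distinct points. Apply the lexicographic theorem to the position of this crossing along $\ell$, and let $\tau$ be the leading coordinate. Apply it also to the distances of $x_\omega$ and of $y_\omega$ from $\ell$. For $y=(x,S)$, the last application involves only the coordinates in $J\setminus S$.

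Let $w\in\{x,y\}$, and let $\rho$ be the leading coordinate for the distance of $w_\omega$. If $\rho=\tau$, lines parallel to $\ell$ show that $\tau$ is major at $w$. Otherwise take a copy $e^*$ of $xy$ with a middle value of $\tau$ and with the value of $\rho$ that puts its $w$-end farthest from $\ell$. Discard these two values. Every remaining $w_\omega$ is closer to $\ell$ than the $w$-end of $e^*$. As $x_\omega y_\omega$ does not cross $e^*$, the point $w_\omega$ lies on the same side of the line through $e^*$ as the crossing of $x_\omega y_\omega$ with $\ell$. So this line shows that $\tau$ is major at $w$.

For~\eqref{eq:side}, homogeneity allows us to assume that $\{-1,0,1\}^J$ lies in the lexicographic subbox. Let the positive side be the one on which the copies with $\omega_\tau=1$ cross $\ell$. One of $w_\omega,w_{-\omega}$ is closer to $\ell$ than $w_0$. As before, that point lies on the same side of the line $x_0y_0$ as the crossing of its edge with $\ell$.
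\end{proof}

\begin{claim}\label{cl:star}
If $S$ is a star set of $x$ and $J\setminus S=\{\alpha\}$, then $\alpha$ is major at $x$ for $J$.
\end{claim}
\begin{proof}
The lexicographic theorem, applied to a generic projection, shows that some $\beta\in J$ is major at $x$. Suppose that $\beta\ne\alpha$. In a $J$-slice, the position of $y=(x,S)$ depends only on $\alpha$, so no other coordinate is major at $y$. Hence Claim~\ref{cl:edge} applies and gives $\tau=\alpha$.
\end{proof}

\paragraph{Recovering the Velocities.}
Let $x$ be a vertex of $F$ in $F_u$, and take $x_0$ as the origin. Let $C$ be a class at $x$. By Claim~\ref{cl:star}, $\mu$ is major for $S_{x,C}\cup\{\mu\}$. Take affine functions that separate at the two thresholds around $\omega_\mu=0$. A suitable positive combination of them is a linear form $Y$ with $\sgn Y(x_\omega)=\omega_\mu$ for all $\omega\in\{-1,0,1\}^{S_{x,C}\cup\{\mu\}}$ with $\omega_\mu\ne0$. Fix one such $Y$ for the class $C$.

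Let $\alpha\in C$. Write $q_{\pm\pm}$ for the four points $x_\omega$ with $\omega\in\{\pm1\}^{\{\alpha,\mu\}}$, where the first sign is $\omega_\alpha$. The star set $S_x$ makes $\alpha$ major for $\{\alpha,\mu\}$. So there is also a linear form $X$ whose sign on $q_{\pm\pm}$ is the first sign. The four points thus lie in the four open quadrants of $(X,Y)$. Let $a_x(\alpha)$ be the vector with $X=1$ and $Y=0$. We record two facts.
\begin{itemize}
\item The vectors $a_x(\alpha)$ of one class are parallel.
\item The ray of $a_x(\alpha)$ meets the segment $Q^+(\alpha)=q_{++}q_{+-}$, and the opposite ray meets $Q^-(\alpha)=q_{-+}q_{--}$. Neither segment contains the origin.
\end{itemize}
Orient the cable edges arbitrarily. From now on, $\vec e$ refers to the copy $\omega=0$.

\begin{claim}\label{cl:transport}
Let $e=xy$ be an edge of $F$ in $F_u$, and let $\alpha\in\Lambda$ be full at $y$. Then $\det(\vec e,a_x(\alpha))$ and $\det(\vec e,a_y(\alpha))$ have the same nonzero sign, which we denote by $\hat\sigma_e(\alpha)$.
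\end{claim}
\begin{proof}
Let $j$ be the type of $y$, let $z=z_{\alpha,j}$, and let $J=\{\alpha,z,\mu\}$. Then $z$ is tilted at $y$ but not at $x$. Let $C$ and $C'$ be the classes of $\alpha$ at $x$ and $y$. By Claim~\ref{cl:star}, the star sets $S_x$ and $S_{x,C}$ make $\alpha$ and $\mu$ major at $x$. The star sets $S_y$ and $S_{y,C'}\cup\{\mu\}$ make $\alpha$ and $z$ major at $y$. By Claim~\ref{cl:two} there are no other major coordinates. So Claim~\ref{cl:edge} applies with $\tau=\alpha$.

Consider either end $w$ of $e$. By~\eqref{eq:side}, one of the vectors $q_{++},-q_{--}$ points to the positive side, and so does one of $q_{+-},-q_{-+}$. The first lies in the quadrant $X>0$, $Y>0$, and the second in $X>0$, $Y<0$. So $a_w(\alpha)$ is a positive combination of them and also points to the positive side.
\end{proof}

\begin{claim}\label{cl:inverter}
Let $x$ be an inverter in $F_u$ whose neighbors lie in $F_u$. Let $\beta_1,\beta_2,\beta_3$ belong to its three classes, and let $e_i$ be the edge at $x$ with $\sigma_{e_i}(\beta_i)=0$. Then
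\[
\prod_{i\ne j}\hat\sigma_{e_i}(\beta_j)=-1=\prod_{i\ne j}\sigma_{e_i}(\beta_j).
\]
\end{claim}
\begin{proof}
The second equality holds by construction. The left side is defined, since $\beta_j$ is full at the other end of $e_i$ for $j\neq i$. Write $a_i=a_x(\beta_i)$ and $Q_i^\pm=Q^\pm(\beta_i)$.

We first show that for $i\ne j$, the line $\R a_j$ misses $Q_i^+$ and $Q_i^-$. The star sets of the form $S_{x,C}\cup\{\mu\}$ make both $\beta_i$ and $\beta_j$ major for $\{\beta_i,\beta_j,\mu\}$. The line contains points $p^\pm\in Q_j^\pm$. Suppose that it also contains a point $p\in Q_i^+\cup Q_i^-$. Since $\beta_j$ is major, $p^+$ can be separated from $\{p^-,p\}$, and $p^-$ from $\{p,p^+\}$. So $p$ lies between $p^-$ and $p^+$. But $\beta_i$ is major, so $p$ can be separated from $\{p^-,p^+\}$, a contradiction.

Next we show that the line $\R\vec e_i$ meets $Q_i^+$ or $Q_i^-$. Let $e_i=xy$ and $J=\{\beta_i,\zeta,\mu\}$. At $x$ the element $\zeta$ is null, so Claim~\ref{cl:star} makes $\beta_i$ and $\mu$ major. At $y$ the element $\beta_i$ is null and $\{\zeta\}$ is a class, so $\zeta$ and $\mu$ are major. Hence~\eqref{eq:side} holds with $\tau=\mu$. If the line missed both segments, they would lie on opposite sides of it, because they meet opposite rays from the origin. The endpoint with $\omega_\mu=1$ of the segment on the negative side would then violate~\eqref{eq:side}.

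By the first statement, $\det(\cdot,a_j)$ has the sign of $\pm\det(a_i,a_j)$ on all of $Q_i^\pm$. By the second, there is therefore a sign $r_i$ with $\hat\sigma_{e_i}(\beta_j)=r_i\sgn\det(a_i,a_j)$ for both $j\ne i$. In the product each $r_i$ occurs twice, and each of the three pairs $\{i,j\}$ contributes $-1$.
\end{proof}

\paragraph{Comparing the Signs.}
Where $\hat\sigma_e(\alpha)$ is defined, put $d_e(\alpha)=\hat\sigma_e(\alpha)\sigma_e(\alpha)$. Let $\alpha,\beta$ be in the same class at $x$. Their vectors $a_x$ are parallel, and their signatures at $x$ agree up to one sign. Hence
\begin{equation}\label{eq:defect}
d_e(\alpha)\,d_e(\beta)\text{ is the same for all edges $e$ at $x$ on which it is defined.}
\end{equation}
Let $H_u$ be the connected subgraph of $H$ formed by the edges incident to $u$ or to a neighbor of $u$. The cables that belong to its vertices and edges lie in $F_u$.

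\begin{claim}\label{cl:defect}
After reversing the vector fields $a(\alpha)$ for suitable $\alpha$, the value $d_e(\alpha_i)$ is independent of $i$ for every edge $e$ of $H_u$.
\end{claim}
\begin{proof}
Reversing $a_x(\alpha)$ for all $x$ preserves Claims~\ref{cl:transport} and~\ref{cl:inverter} and statement~\eqref{eq:defect}. The cables that belong to the edges of $H_u$ form a connected graph, and $\alpha_0,\dots,\alpha_R,\gamma$ form one class at each of its vertices. Reverse fields so that $d_e$ is constant on this class for one of its edges. By~\eqref{eq:defect}, the same then holds for all edges at $v^*$, for every $v\in V(H_u)$.

Now follow the two cables from $v^*$ to $v^\circ$. By~\eqref{eq:defect}, $d_e$ is constant on $A_v\cup\{\gamma\}$ along one of them, and on $B_v\cup\{\gamma\}$ along the other. By Claim~\ref{cl:inverter}, the third edge $e$ at $v^\circ$ satisfies $d_e(\alpha)=d_e(\beta)$ for all $\alpha\in A_v$ and $\beta\in B_v$. Both sets are nonempty, so $d_e$ is constant on $\alpha_0,\dots,\alpha_R$. This propagates along the third cable to $v$. Consequently, $d_e$ is constant on each class at $v$, for every edge $e$ at $v$.

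Finally, let $e=vw$ be an edge of $H_u$. By (R3), every rank $i\ne\rk(e)$ is absent at $v$ or at $w$, and there $\alpha_{i-1}$ and $\alpha_i$ are in the same class. So $d_e$ is constant on $\{\alpha_i:i<\rk(e)\}$ and on $\{\alpha_i:i\ge\rk(e)\}$. The two values agree because $\alpha_0$ and $\alpha_R$ are in the same class at $v$.
\end{proof}

Let $\chi(e)$ be the common value of the $d_e(\alpha_i)$, and let $v$ lie in the closed neighborhood of $u$. For each edge $e$ of $H$ at $v$, the determinant $\det(\chi(e)\vec e,a_v(\alpha_i))$ is positive if $i<\rk(e)$ and negative otherwise. For $i=0$, this puts all vectors $\chi(e)\vec e$ in an open half-plane. For each $i$, those of rank at most $i$ form an initial or a final segment of the angular order. These sets are nested, so the nonempty proper ones are all initial or all final. Hence $\det(\chi(e)\vec e,\chi(f)\vec f)$ has the same sign for all pairs with $\rk(e)<\rk(f)$. This is~\eqref{eq:good} for a suitable $g(v)$. It completes the proof of Lemma~\ref{lem:box}.

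\section{Simultaneous Graph Embedding}\label{sec:sge}

The ten colors in the completeness proof were assigned without using the coordinates of the realization. The reduction can therefore output the ten color classes of $G$. They are edge-disjoint, and they have a simultaneous embedding if $W$ is realizable. Otherwise their union $G$ has geometric thickness greater than $n^\varepsilon$. This proves Corollary~\ref{cor:sge}.

\section{Ranked Graphs from Wiring Diagrams}\label{sec:ranked}

We now prove Theorem~\ref{thm:ranked}. Each wire is enclosed between two curves, much like the tunnels in~\cite{FKMPTV}. Here no edge runs along the whole wire. Instead, the upper curve is forced to be convex and the lower curve to be concave, so that a line fits between them.

\paragraph{Adding Steep Wires.}
To \emph{insert a rising wire} at an abscissa with no crossing, we add a wire that runs below all others, crosses all of them near this abscissa, and then stays on top. A \emph{falling wire} is inserted symmetrically. Both operations preserve realizability, as we can add a very steep line.

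Let $W$ have $m$ crossings. For $j=1,\dots,m$, insert a rising wire $r_j$ and a falling wire $s_j$ after the $j$-th crossing of $W$ and before the next one, if there is one. Call the result $W'$.

\begin{lemma}\label{lem:forms}
Let $f_i$ be linear forms on $\R^3$, one for each wire $i$ of $W'$. Suppose that for every cell of $W'$ there is a vector on which $f_i$ is positive for the wires below the cell and negative for the wires above it. Then $W$ is realizable.
\end{lemma}
\begin{proof}
Let $O$ be a vector for the top cell, and scale the forms so that $f_i(O)=1$. Consider the $k$-th crossing of $W$ and the four cells of $W'$ around it. Some convex combination $c_k$ of their vectors is a zero of both forms of this crossing. All other forms have the correct sign on $c_k$. In particular, $\varphi_j=f_{r_j}-f_{s_j}$ vanishes on $O$, is positive on $c_k$ for $k\le j$, and is negative on $c_k$ for $k>j$.

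Scale all $c_k$ into the affine plane $\varphi_m=1$, and regard $O$ as the upward direction of this plane. Each $f_i$ defines a non-vertical line and is positive above it. For $j<m$, the function $\varphi_j$ depends only on the abscissa, and it separates $c_1,\dots,c_j$ from $c_{j+1},\dots,c_m$. So, after a reflection if necessary, $c_1,\dots,c_m$ appear from left to right. These points are the crossings of the lines for $W$, and each lies on the correct side of every other line. Hence the lines realize $W$.
\end{proof}

We add three more wires. To the left of all crossings of $W'$, insert a rising wire $\lambda_1$ and, slightly to its right, a falling wire $\lambda_2$. To the right of all crossings, insert a rising wire $\lambda_3$. Call the result $W''$. The region below $\lambda_1$ and above $\lambda_2$ and $\lambda_3$ is a curved triangle. It contains all crossings of $W'$ and meets all cells of $W'$.

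\paragraph{The Plane Graph.}
Replace each wire of $W''$ by two nearby $x$-monotone curves, its \emph{upper} and \emph{lower rail}. They bound the \emph{corridor} of the wire. Near a crossing, the four rails look like the lines $y=\pm x\pm1$. Their four intersection points are \emph{junctions}.

A \emph{rod} is a triple of nearby vertical lines, called \emph{columns}. Each crossing gets the rod $x=-1,0,1$ of this picture. We put two further rods between consecutive crossings, two before the first crossing, and two after the last. The vertices of $H$ are the points where rails meet columns. The pieces of rails and columns between consecutive vertices are edges. The strip between two consecutive columns is \emph{thin} if they belong to one rod, and \emph{wide} otherwise. All bounded faces so far are triangles or quadrilaterals. We add two kinds of diagonals.
\begin{itemize}
\item Each quadrilateral in a thin strip gets the \emph{thin diagonal} through its upper corner on the middle column. If the rod has junctions and the quadrilateral lies below them, we use the lower corner on the middle column instead.
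\item Each quadrilateral in a wide strip that lies in a corridor gets a \emph{wide diagonal} that avoids junctions. This is possible, as at most one of its corners is a junction.
\end{itemize}
No diagonal ends at a junction. A vertex on a middle column has at most one rising and one falling diagonal. Any other vertex has at most one thin and one wide diagonal. So every vertex has at most four non-vertical edges. Every vertex also lies on at most one bounded face that is not a triangle, since such faces lie in wide strips between corridors.

At each vertex, define the \emph{slope order} of the non-vertical edges by
\[
\text{falling thin}<\text{falling wide}<\text{rail edges}<\text{rising wide}<\text{rising thin}.
\]
On an upper rail the left edge precedes the right edge. On a lower rail the right edge precedes the left edge. At a junction, both edges of the descending wire precede both edges of the ascending wire.

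The \emph{local picture} at $u$ draws the column edges vertically, and the other edges to the left or right with slopes in this order. It has the same cyclic order as the plane graph. In it, the angles of bounded faces are less than $\pi$. So are the angle above an upper rail and the angle below a lower rail. For distinct neighbors $v,w$ of $u$, not both on the column of $u$, let $o(u,v,w)\in\{\pm1\}$ be the orientation of the triple in the local picture.

\paragraph{Assigning Ranks.}
Let $h$ be constant on each rod and alternate between consecutive rods. For non-vertical edges $e,f$ at a vertex $u$, write $e\to f$ if $h(u)=+1$ and $e$ precedes $f$ in the slope order, or if $h(u)=-1$ and $f$ precedes $e$.

\begin{lemma}\label{lem:walk}
Every sequence $e_1\to e_2\to\cdots$ has at most $12$ terms.
\end{lemma}
\begin{proof}
A thin diagonal is first in the slope order at both ends, or last at both ends, and its ends have the same sign. So it can only be the first or last term. Every other non-vertical edge belongs to a corridor.

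Call a wide strip \emph{positive} if the rod on its left has sign $+1$, and \emph{negative} otherwise. Along an upper rail the arrows point towards positive strips, and along a lower rail towards negative strips. On each rail, the edges meeting a rod lie in a wide, a thin, a thin, and a wide strip; one wide edge is missing at the first and last rod. Give these edges the levels $1,2,4,5$ in the direction of the arrows. This is consistent between consecutive rods. Give wide diagonals level~$3$.

Consider a wide diagonal in a positive strip. Whether it rises or falls, arrows enter it from the two lower-rail edges at one end, which have levels $1$ and $2$. Arrows leave it to the two upper-rail edges at the other end, which have levels $4$ and $5$. In a negative strip the rails exchange roles. So arrows within a corridor increase the level, and at most five consecutive terms belong to one corridor.

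Arrows between corridors occur only at junctions. Within one rod they all lead from the same corridor to the other one. Junctions of different rods are separated by at least seven strips, which five edges cannot span. So the sequence changes corridors at most once and has at most $1+5+5+1$ terms.
\end{proof}

Let the \emph{depth} of a non-vertical edge be the length of a longest sequence ending in it. As degrees are bounded, we can label the edges with a constant number of labels so that edges get different labels whenever they share a vertex or are joined by an edge. Number the possible pairs (depth, label) lexicographically by $3,\dots,R$. This defines the ranks of the non-vertical edges, and $e\to f$ implies $\rk(e)<\rk(f)$. Column edges get rank $1$ or $2$, alternating between consecutive columns. Then (R1) and (R3) hold.

The non-vertical edges form a bipartite graph of maximum degree at most four, so they have a proper $4$-edge-coloring. A fifth color for the column edges gives (R2).

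Orient the non-vertical edges from left to right. Orient column edges downwards if $h=+1$ and upwards if $h=-1$. In the local picture at $v$, we then have $\sgn\det(\vec e,\vec f)=h(v)$ whenever $\rk(e)<\rk(f)$. This completes the construction, which takes polynomial time.

\paragraph{From Lines to a Realization.}

\begin{lemma}
If $W$ is realizable, then $H$ has a realization.
\end{lemma}
\begin{proof}
Take lines $y=\ell_i(x)$ that realize $W''$. For a small $\eta>0$, use the rails
\[
y=\ell_i(x)\pm(\eta+\eta^2x^2)
\]
over a fixed interval that contains all crossings. At each crossing, the two upper rails meet exactly at its abscissa, and so do the two lower rails. The other two junctions lie at distance $\Theta(\eta)$ to the left and right. This determines the rod of the crossing. Put the other rods at fixed abscissas, with spacing $\eta$. Drawing all edges straight gives a crossing-free drawing.

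The rail edges of wire $i$ deviate from the slope of $\ell_i$ by $O(\eta^2)$. Their slopes strictly increase along the upper rail and strictly decrease along the lower rail. A wide diagonal ending on these rails deviates by $\Theta(\eta)$, and a thin diagonal by $\Omega(1)$, in both cases upwards if it is rising and downwards if it is falling. So the slopes at every vertex follow the slope order.
\end{proof}

\paragraph{From a Weak Realization to Lines.}
We will lift a weak realization to the sphere. There we use a spherical form of the Tietze--Nakajima principle that local convexity implies convexity. We include the standard argument.

\begin{lemma}\label{lem:sphere}
Let $T$ be a closed disk glued from finitely many convex spherical polygons. Suppose that the angles sum to $2\pi$ at inner vertices and to at most $\pi$ at boundary vertices. Let $\psi\colon T\to S^2$ be continuous and an orientation-preserving isometry on each polygon. Then $\psi$ is injective on the interior of $T$. The image of the interior is open and contains the shorter arc between any two of its non-antipodal points.
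\end{lemma}
\begin{proof}
Every point of $T$ has a neighborhood that $\psi$ maps isometrically onto a convex set, and this set is open for interior points. Take a shortest path in $T$ between two distinct interior points. Locally it is an arc of a great circle. An arc in a convex set that starts in the interior can reach the boundary only at its end. So the path stays in the interior.

Its length is at most $\pi$. Otherwise we could rotate its initial half circle slightly about the two ends of this half circle, and shortcut the resulting corner. So the image of the path is a great-circle arc of length in $(0,\pi]$, and the assertions follow.
\end{proof}

\begin{lemma}\label{lem:weak}
If $H$ has a weak realization $v\mapsto q_v$, then $W$ is realizable.
\end{lemma}
\begin{proof}
Let $\Delta$ be the closed region below the lower rail of $\lambda_1$ and above the upper rails of $\lambda_2$ and $\lambda_3$. For a wire $i$ of $W'$, let $\Delta_i^+$ be the part of $\Delta$ on or above its upper rail, and $\Delta_i^-$ the part on or below its lower rail. All these regions are closed disks made of faces of $H$. Every vertex of $\Delta$ is an inner vertex of $H$, and none of its neighbors lies on the first or last column.

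Write $[v,a,b]$ for the orientation of $q_v,q_a,q_b$. Condition~\eqref{eq:good} says that
\begin{equation}\label{eq:corner}
[v,a,b]=g(v)\,\chi(va)\,\chi(vb)\,o(v,a,b).
\end{equation}
If $v$ is not on the first or last column, it has three edges of distinct ranks. Multiplying~\eqref{eq:corner} over their three pairs eliminates $\chi$. So $g(v)$ is determined by the placement, and it does not depend on the neighborhood in which we apply~\eqref{eq:good}.

Let $u$ be a vertex of $\Delta$, and take the signs $\chi$ for $u$. Let $uvw$ be a triangular face, listed counterclockwise. The product of~\eqref{eq:corner} over its three corners gives $[u,v,w]=g(u)g(v)g(w)$. Comparing with the corner at $u$ yields $\chi(uv)g(v)=\chi(uw)g(w)$. At most one face at $u$ is not a triangle, so $\chi(uv)g(v)$ is the same for all neighbors $v$. Put $P_v=g(v)\cdot(q_v,1)\in\R^3$. Then~\eqref{eq:corner} becomes
\begin{equation}\label{eq:lift}
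\sgn\det(P_u,P_v,P_w)=o(u,v,w)
\end{equation}
for all vertices $u$ of $\Delta$, whenever the right side is defined.

Project the vectors $P_v$ to the unit sphere. By~\eqref{eq:lift}, each face of $\Delta$ becomes a positively oriented convex spherical polygon. For a quadrilateral this uses that its four corners cover all four triples of its vertices.

Fix a rail edge $uv$ at a vertex $u$ of $\Delta$. In counterclockwise order from $v$, the other neighbors $w$ first have $o(u,v,w)=+1$ and then $o(u,v,w)=-1$. On the sphere, consecutive edges at $u$ form angles in $(0,\pi)$. So by~\eqref{eq:lift}, the angle accumulated from $uv$ lies in $(0,\pi)$ for the first group and in $(\pi,2\pi)$ for the second, and the total is $2\pi$. In particular, the angles above upper rails and below lower rails are less than $\pi$, as in the local picture. Hence Lemma~\ref{lem:sphere} applies to $\Delta$ and to each $\Delta_i^\pm$.

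Let $K_i^\pm\subseteq\R^3\setminus\{0\}$ be the open cone over the image of the interior of $\Delta_i^\pm$. The cones $K_i^+$ and $K_i^-$ are disjoint, by injectivity on the interior of $\Delta$. Each is closed under sums of non-opposite vectors. If one contained two opposite vectors, then by openness it would contain all nonzero vectors, which is impossible. So both cones are convex, and some linear form $f_i$ is positive on $K_i^+$ and negative on $K_i^-$.

Every cell of $W'$ contains a face of $\Delta$ outside all corridors. The sum of the vectors $P_v$ of this face has the signs required in Lemma~\ref{lem:forms}. So $W$ is realizable.
\end{proof}

This completes the proof of Theorem~\ref{thm:ranked}, and with it the proof of Theorem~\ref{thm:main}.

\subsection{Size of the Coordinates}\label{sec:bits}

\begin{proof}[Proof of Corollary~\ref{cor:bits}]
Goodman, Pollack, and Sturmfels~\cite{GPS} constructed sets of $k$ points in general position whose order type needs $2^{\Omega(k)}$ bits in every integer realization. Perturb such a set so that its dual lines form a wiring diagram $W$. Every realization of $W$ is dual to a point set with the same order type. The graph $G$ built from $W$ has $n=k^{O(1)}$ vertices and satisfies $\theta(G)\le10$.

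Suppose that $G$ has a drawing with at most $n^\varepsilon$ colors and $b$-bit integer coordinates. We can perturb it into general position using $O(b+\log n)$ bits per coordinate. By the soundness proof, some copy of $H$ is then a weak realization.

In the proof of Lemma~\ref{lem:weak}, we may take for $f_i$ any nonzero form that is nonnegative on the vectors $P_v$ of $\Delta_i^+$ and nonpositive on those of $\Delta_i^-$. These forms make up a pointed polyhedral cone whose extreme rays are cross products of two vectors $P_v$. So the forms $f_i$ and the vector $O$ need only $O(b+\log n)$ bits, and so do the rational coefficients of the lines in Lemma~\ref{lem:forms}. Clearing denominators gives an integer realization of the order type with $k^{O(1)}(b+\log n)$ bits. Hence $b\ge2^{\Omega(k)}=2^{n^{\Omega(1)}}$.
\end{proof}

\section{Conclusion}

The \ER-hardness of geometric thickness survives polynomially many spare colors. We have not determined the best value of either constant in Theorem~\ref{thm:main}. The ten colors come from five edge directions and five star directions at a vertex of $H$. Our proof gives nothing for fewer colors.

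\begin{question}
What is the least $t\in\{2,\dots,10\}$ for which it is \ER-hard to distinguish $\theta(G)\le t$ from $\theta(G)>n^{\varepsilon}$ for some $\varepsilon>0$?
\end{question}

Our exponent comes from Ramsey's theorem and is tiny, while counting edges rules out only exponents above $1/2$.

\begin{question}
Is it \ER-hard to approximate geometric thickness within $n^{1/2-\delta}$ for every $\delta>0$?
\end{question}

\end{document}
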